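# Gaussian Processes with Errors in Variables: Exact Rates at Every Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for nonparametric regression when a covariate on $[0,1]$ is observed with normal error of standard deviation $\delta_n$, for every bounded sequence $\delta_n$. We construct a Gaussian process posterior that attains this rate. It adapts to every Hölder exponent $\beta>0$, loses no logarithmic factor, and needs no smoothness of the covariate density. This improves the contraction theorem of Zhou, Pati, Wang, Yang and Carroll (2023), whose bound is of larger order for every $\delta_n$ and does not tend to zero for fixed noise. Our prior on the regression function differs from theirs in the event on which the process is conditioned. For their own prior we obtain the same rate, in a covariate-weighted norm, when the noise is fixed or decreases slowly. We also find the exact rate for the covariate density.

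**Keywords:** adaptation, deconvolution, measurement error, minimax rate, posterior contraction

## 1. Introduction

In regression with errors in variables, the covariate that drives the response is seen only through a noisy proxy. We observe $D_n=\{(Y_i,W_i):i\le n\}$, where
$$Y_i=f_0(X_i)+\epsilon_i,\qquad W_i=X_i+\delta Z_i,\qquad X_i\sim P_0. \tag{1}$$
Here $\epsilon_i$ and $Z_i$ are standard normal, $P_0$ has a density $p_0$ on $[0,1]$, and the $X_i,\epsilon_i,Z_i$ are independent. The noise level $\delta\in(0,\bar\delta]$ is known and may depend on $n$.

Zhou et al. (2023) gave the first posterior contraction theorem for (1). They put a randomly rescaled Gaussian process prior on $f$ and a Dirichlet process Gaussian mixture prior on $p$. Assuming $f_0\in C^\beta$ and $p_0\in C^{\beta'}$ with $\beta'\ge\beta>1/2$, their Theorem 1 bounds the $L_1$ contraction rate for $f$ by
$$\max\{n^{-\beta/(2\beta+1)}(\log n)^t,\ \delta^\beta\},\qquad t>1. \tag{2}$$
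They point out that this misses the optimal rate for fixed $\delta$. They also suggest that a rougher $p_0$ would hold $f$ to the slower rate of $p_0$.

We show that the exact rate is
$$r_n(\beta,\delta)=\Big[\max\Big\{n^{-1/(2\beta+1)},\ \frac{\log(1+\delta\sqrt L)}{L}\Big\}\Big]^\beta,\qquad L=\log(e+n\delta^{2\beta+1}). \tag{3}$$
It has three regimes.

| Noise level | Order of $r_n(\beta,\delta)$ |
|---|---|
| $\delta\le n^{-1/(2\beta+1)}$ | $n^{-\beta/(2\beta+1)}$ |
| $n^{-1/(2\beta+1)}\le\delta\le(\log n)^{-1/2}$ | $\delta^\beta\{\log(e+n\delta^{2\beta+1})\}^{-\beta/2}$ |
| $(\log n)^{-1/2}\le\delta\le\bar\delta$ | $\{\log(e\delta^2\log n)/\log n\}^\beta$ |

The ratio of (3) to (2) tends to zero along every sequence $\delta_n$. Theorem 1 gives a posterior that contracts at rate (3) for all $\beta>0$, with $p_0$ only bounded above and below. Theorem 2 shows that no estimator does better, even if $p_0$ is known to be uniform. A rough and unknown covariate density therefore costs nothing in rate.

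### 1.1 Review on Rates with Errors in Variables

For fixed normal noise, Fan and Truong (1993) obtained the rate $(\log n)^{-\beta/2}$ with deconvolution kernels. Delaigle, Fan and Carroll (2009) constructed design-adaptive local polynomial estimators. Fan (1992) and Delaigle (2008) studied decreasing noise. Durot and Mukherjee (2024) found the minimax rate for Wasserstein deconvolution with decreasing noise, up to logarithms near the transition.

Compact support is known to improve the rates for densities and mixing distributions to powers of $\log\log n/\log n$ (Meister, 2007; Wu and Yang, 2020; Gassiat, Le Corff and Lehéricy, 2022). Those problems are linear in the unknown. In (1) every conditional moment of $Y$ carries information on $f_0$, so the lower bound needs a different construction.

Bayesian rates for deconvolving a density or a distribution appear in Sarkar et al. (2013), Gao and van der Vaart (2016), Donnet et al. (2018) and Rousseau and Scricciolo (2024). For the regression function we know of no improvement on (2).

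### 1.2 The Bayesian Model

Let $\phi_\delta$ be the $\mathrm N(0,\delta^2)$ density and $\phi=\phi_1$. Under a regression function $f$ and a covariate law $P$ on $[0,1]$, the densities of $(Y,W)$ and of $W$ are
$$g_{f,P}(y,w)=\int\phi\{y-f(x)\}\,\phi_\delta(w-x)\,dP(x),\qquad q_P=\phi_\delta*P.$$
We write $g_0$ and $q_0$ for their true values, $E_0$ for expectation under (1), and $\Pi_n(\cdot\mid D_n)$ for the posterior from the likelihood $\prod_i g_{f,P}(Y_i,W_i)$.

### 1.3 Prior Specifications

Let $\gamma_a$ be the law on $C[0,1]$ of the centered Gaussian process with covariance $\exp\{-a^2(x-x')^2\}$. Zhou et al. randomize $a$ and condition on $\|f\|_\infty<A_0$. We condition on a smaller set, which also limits the oscillations that the data cannot see. For $s>0$ put
$$K_s=n^{1/(2s+1)},\quad N_s=\min\{K_s,\ K_s^{1/12}(\delta\wedge1)^{-11/12}\},\quad \eta_s=N_s^{-s},\quad \kappa=\frac{\log n}{\log(1+\delta\sqrt{\log n})}.$$
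The function $s\mapsto\eta_s$ is decreasing. For $a>0$ define
$$s(a)=\inf\{s>0:n\eta_s^2\le a\}\in[0,\infty],\qquad J_a=(a\wedge\kappa)^{1/4}.$$

Let $\mathbb B$ be the closed unit ball of $C[0,1]$. Let $\mathcal T_J$ be the set of $2\pi$-periodic trigonometric polynomials of degree at most $J$ that are bounded by one on $\mathbb R$. Regarding them as functions on $[0,1]$, set
$$\mathcal M_a=J_a\mathcal T_{J_a}+\sum_{l\ge1:\,2^l\le a}2^{-ls(a)}\mathcal T_{2^l},\qquad \mathcal B_a=\big(\mathcal M_a+\sqrt{a/n}\,\mathbb B\big)\cap A_0\mathbb B. \tag{4}$$
Up to a small remainder, a member of $\mathcal B_a$ is a slowly oscillating function plus a function of smoothness $s(a)$. The sets $\mathcal B_a$ increase with $a$, and $\gamma_a(\mathcal B_a)>0$. They depend on $n$, $\delta$ and $A_0$, but not on the smoothness of the truth.

Conditioning a Gaussian process on a Hölder-type set follows Finocchio and Schmidt-Hieber (2023) and Abraham and Deo (2023). Letting the prior depend on $n$ to keep posterior draws regular is common in inverse problems (Giordano and Nickl, 2020).

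## 2. Posterior Contraction Properties

### 2.1 Notation and Preliminaries

The space $C^\beta$ consists of functions on $[0,1]$ whose derivative of order $\lceil\beta\rceil-1$ is Hölder continuous with exponent $\beta+1-\lceil\beta\rceil$. The norms $\|\cdot\|_r$ refer to the uniform law $U$ on $[0,1]$. We write $d_{\mathrm W}$ for the $1$-Wasserstein distance, and
$$H^2(g,g')=\int(\sqrt g-\sqrt{g'})^2,\qquad \chi^2(g\|g')=\int(g-g')^2/g'.$$
Constants $c,C$ and those in $\lesssim$ and $\asymp$ depend only on $\bar\delta$ and the constants in the assumptions. All statements are for large $n$, and all $o(1)$ terms are uniform in $\delta$.

### 2.2 Assumptions

**Assumption 1.** For some $\beta>0$, $\|f_0\|_{C^\beta}\le R$ and $\|f_0\|_\infty\le A_1$, where $0<A_1<A_0$.

**Assumption 2.** $B^{-1}\le p_0\le B$ on $[0,1]$.

**Assumption 3.** The rescaling variable $A$ has a density between $e^{-c_1a}$ and $e^{-c_2a}$ for large $a$. Given $A=a$, the function $f$ has law $\gamma_a(\cdot\mid\mathcal B_a)$. We call the resulting prior $\Pi_f$.

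Every gamma density is allowed for $A$.

**Assumption 4.** Independently of $f$, $P=n^{-1}U+(1-n^{-1})F$, where $F$ is a random law on $[0,1]$. For every law $F'$ with $I$ atoms and every $\tau\le1/2$,
$$\Pi\{d_{\mathrm W}(F,F')\le\tau\}\ge(\tau/I)^{c_3I}.$$

A Dirichlet process whose base density is bounded below on $[0,1]$ qualifies. Indeed, write $F'$ in stick-breaking form. It suffices that the first $I$ stick fractions of $F$ be within $\tau/(4I)$ of those of $F'$, and the first $I$ atoms within $\tau/2$. A Dirichlet process mixture of normals truncated to $[0,1]$ then qualifies too, if its bandwidth is below $\tau$ with probability at least a power of $\tau$. This admits a gamma prior on the bandwidth, but not an inverse-gamma prior.

### 2.3 Main Theorem on Posterior Contraction

**Theorem 1.** *Under Assumptions 1–4 there are constants $M$ and $C$ such that, for all large $n$ and all $\delta\in(0,\bar\delta]$,*
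$$E_0\,\Pi_n\{\|f-f_0\|_2>M\,r_n(\beta,\delta)\mid D_n\}\le Cn^{-2}.$$

In particular the posterior contracts almost surely, in $L_2$ and in $L_1$, and the posterior mean has risk $O(r_n)$.

**Theorem 2.** *Let $P_0=U$. For all large $n$ and all $\delta\in(0,\bar\delta]$,*
$$\inf_{\hat f}\ \sup_{f_0}\ E_0\|\hat f-f_0\|_1\ge c\,r_n(\beta,\delta),$$
*where $f_0$ ranges over the class in Assumption 1. The same bound holds for estimating $p_0$ when $\log p_0$ ranges over that class and $f_0=0$.*

For large $\delta$, the proof of Theorem 1 converts a Hellinger rate for $g_{f,P}$ into a rate for $f$, by an inequality that asks nothing of $P$. For small $\delta$ this is not enough, because learning a rough $p_0$ makes the Hellinger rate too slow. We then show that the law of $Y$ given $W$ hardly depends on $P$ within the bulk of the posterior, so the cost of learning $P$ cancels from Bayes' formula.

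### 2.4 The Unmodified Prior and the Covariate Density

When the noise is large, no special conditioning is needed. The second moment of $Y$ detects any rapid oscillation of $f$.

**Theorem 3.** *Let Assumptions 1 and 2 hold. Let $\Pi$ be any prior on pairs $(f,P)$ with $f\in A_0\mathbb B$ such that, for some $b>0$ and all small $\tau$,*
$$\Pi\{\|f-f_0\|_\infty\le\tau,\ d_{\mathrm W}(P,P_0)\le\tau\}\ge\exp(-\tau^{-b}). \tag{5}$$
*Then there are $c,M>0$ such that, uniformly in $n^{-c}\le\delta\le\bar\delta$,*
$$E_0\,\Pi_n\{\|f-f_0\|_{L_2(P)}>M\,r_n(\beta,\delta)\mid D_n\}\to0.$$

Appendix D verifies (5) for the prior of Zhou et al., with an inverse-gamma bandwidth and the mixture restricted to $[0,1]$. For fixed $\delta$ the rate is $(\log\log n/\log n)^\beta$. If a prior satisfying (5) has $P\ge\lambda U$ for a fixed $\lambda>0$, the conclusion holds in the unweighted $L_2$ norm.

**Theorem 4.** *Let $\log p_0$ satisfy Assumption 1 with exponent $\beta'$. Model the covariate density as $p=e^\vartheta/\int_0^1e^\vartheta$ with $\vartheta\sim\Pi_f$. For a large constant $M$:*

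*(i) $E_0\,\Pi_n\{\|p-p_0\|_2>M\,r_n(\beta',\delta)\mid W_{1:n}\}\le Cn^{-2}$.*

*(ii) If $f_0$ satisfies Assumption 1 and $f\sim\Pi_f$ independently of $\vartheta$, then*
$$E_0\,\Pi_n\{\|f-f_0\|_2+\|p-p_0\|_2>M\,r_n(\beta\wedge\beta',\delta)\mid D_n\}\le Cn^{-2}.$$

Part (i) is sharp by Theorem 2. Zhou et al. state their density rate for the posterior given $D_n$, but their proof (the term $S_2$ in their Appendix B) treats the posterior given $W_{1:n}$, as in part (i).

## 3. Discussion

Theorems 1 and 2 settle the rate for the regression function in model (1), at every noise level and every smoothness. Two questions remain open. First, for the unmodified prior we reach (3) only in the range and the norm of Theorem 3. Second, when $\beta'>\beta$ we have not shown that the posterior given all of $D_n$ attains $r_n(\beta',\delta)$ for the density. Like the theory of Zhou et al., ours takes both error variances and the bound $A_0$ as known. We do not address computation under the constraint (4).

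## Appendix A. Technical Results

### A.1 Notation and Background

Write $K=K_\beta$, $N=N_\beta$, $\eta=\eta_\beta$, $r_n=r_n(\beta,\delta)$ and $\kappa_0=K\wedge\kappa$. Then $\kappa_0\to\infty$, and
$$\sqrt{\log n}/\delta\le\kappa\lesssim(\log n)/\delta,\qquad \eta=K^{-\beta}\{1\vee K(\delta\wedge1)\}^{11\beta/12}. \tag{6}$$
Let $\mu_{v,P}(w)$ be the conditional mean of $v(X)$ given $W=w$ when $X\sim P$. Let $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ be the empirical norm and inner product over the sample.

Fix an integer $m\ge2\beta+1$. We measure the approximation error at resolution $k$ by the norm
$$e_k(v)=\inf_{u\in C^m}\{\|v-u\|_\infty+k^{-m}\|u\|_{C^m}\}.$$
Mollification gives $e_k(v)\lesssim k^{-\beta}\|v\|_{C^\beta}$. The cost of deconvolution at resolution $k$ is
$$\Gamma_k=\exp\big[C_2\min\{\delta^2k^2,\ k\log(2+\delta^2k)\}\big],$$
where $C_2$ is a large absolute constant. For $0<c\le1/2$,
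$$\Gamma_{c\kappa}\le n^{4C_2c}. \tag{7}$$
To see this, put $x=\delta\sqrt{\log n}$. If $x\le1$, then $\delta\kappa\le2\sqrt{\log n}$. If $x>1$, then $c\kappa\le\log n$ and $\log(2+x^2)\le2\log(1+x)$.

Let $\nu$ be a signed measure on $\{|z|^2\le\rho\}$ in $\mathbb R$ or $\mathbb R^2$, with total variation $\|\nu\|$. Suppose it annihilates polynomials of degree at most $d$, where $d\ge\rho$. With $\phi$ the standard normal density of that dimension,
$$\int\frac{(\phi*\nu)^2}{\phi}=\iint e^{\langle z,z'\rangle}\,d\nu\,d\nu\le\|\nu\|^2\sum_{j>d}\frac{\rho^j}{j!}\le\|\nu\|^2\Big(\frac{e\rho}{d}\Big)^d. \tag{8}$$

Finally, fix a real Schwartz function $\Phi$ whose Fourier transform is one near the origin and vanishes outside $[-1,1]$. Put $\Phi_k=k\Phi(k\,\cdot)$.

### A.2 Auxiliary Results

The lemmas are proved in Appendix E. The first is the usual argument of Ghosal, Ghosh and van der Vaart (2000), allowing sets that depend on the data.

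**Lemma 1.** *Let the data have positive true density $\mathbf g_0$ and positive model densities $\mathbf g_\theta$. Suppose that $\int\mathbf g_\theta/\mathbf g_0\,d\Pi\ge e^{-3t}$ with probability at least $1-\varpi$. Then, for every test $\varphi$ and every data-dependent set $\mathcal E$,*
$$E_0\Pi(\mathcal E\mid\text{data})\le\varpi+E_0\varphi+e^{3t}\int E_\theta[(1-\varphi)1\{\theta\in\mathcal E\}]\,d\Pi(\theta).$$
*If $\Pi\{\int\mathbf g_0^2/\mathbf g_\theta\le e^t\}\ge e^{-t}$, one may take $\varpi=e^{-t}$.*

We also use the tests from Section 7 of that paper. If a class of densities has a Hellinger $\zeta$-net with $e^{Cn\zeta^2}$ points and $M$ is large, then $g_0$ can be tested against $\{g:H(g,g_0)>M\zeta\}$ with both errors at most $e^{-cM^2n\zeta^2}$.

**Lemma 2.** *Under Assumptions 1 and 3 there is $a_0\ge K$ such that $\xi=\sqrt{a_0/n}$ satisfies $\eta\le\xi\le\eta n^{o(1)}$, with $\xi\asymp\eta$ when $\delta\le K^{-1/2}$. Moreover:*

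*(i) $\Pi_f(\|f-f_0\|_\infty\le C\xi)\ge e^{-Ca_0}$.*

*(ii) Some $k_*\in[\kappa_0^{2/3},\kappa_0]$ satisfies $k_*^{-\beta}+\Gamma_{k_*}\xi\lesssim r_n$.*

*For a constant $C_1\ge2$, the set $\mathcal S=\mathcal B_{C_1a_0}$ has $\Pi_f(\mathcal S^c)\le e^{-c_2C_1a_0/2}$. With constants that may depend on $C_1$:*

*(iii) $\mathcal S$ contains a $C\xi$-net for $\|\cdot\|_\infty$ with at most $e^{Ca_0}$ points.*

*(iv) $e_k(f)\lesssim k^{-\beta}+\xi$ for $f\in\mathcal S$ and $\kappa_0^{2/3}\le k\le\kappa_0$.*

*(v) If $\delta\le K^{-1/2}$, $f\in\mathcal S$ and $|x-x'|\le t$, then $|f(x)-f(x')|\lesssim K^{2/3}t+t^{\beta\wedge1}\log n+\xi$.*

**Lemma 3.** *Let $\delta\ge1/n$ and $V=(1+1/\delta)\log^3n$.*

*(i) The class of all $g_{f,P}$ with $f\in A_0\mathbb B$ has a Hellinger $n^{-1}$-net with at most $e^{CV}$ points.*

*(ii) Under Assumptions 1, 2 and 4, with prior probability at least $e^{-CV}$ the law $P$ satisfies $\chi^2(g_0\|g_{f,P})\lesssim\|f-f_0\|_\infty^2+1/n$ for all $f\in A_0\mathbb B$.*

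**Lemma 4.** *Let Assumptions 1 and 2 hold and let $k\ge m$. For $f\in A_0\mathbb B$ and any law $P$ on $[0,1]$, put $H=H(g_{f,P},g_0)$. Then:*

*(i) $\|f-f_0\|_2\lesssim e_k(f)+e_k(f_0)+\Gamma_kH$.*

*(ii) $\|f-f_0\|_{L_2(P)}\lesssim e_k(f_0)+(\Gamma_kH)^{1/2}$.*

*(iii) If $v\in C[0,1]$ has $\|v\|_\infty\lesssim1$, and $z$ satisfies $vz\gtrsim v^2$ and $|z|\lesssim|v|$, then*
$$\|v\|_2\lesssim e_k(v)+\Gamma_k\|\mu_{z,P_0}\|_{L_2(q_0)}.$$

For the last lemma put $\delta_*=\delta\vee n^{-1}$ and $\varrho=6\delta_*\sqrt{\log n}$. Let $\mathcal W$ be the set of points within $3\delta\sqrt{\log n}$ of $[0,1]$, and let $\operatorname{osc}(v)=\sup_{|x-x'|\le2\varrho}|v(x)-v(x')|$.

**Lemma 5.** *Let Assumption 2 hold and let $K\delta<\log^3n$. For each $P\ge U/n$ there is a function $\Delta_P:\mathbb R\to[0,2]$ such that, for $v\in C[0,1]$ and $w\in\mathcal W$,*
$$|\mu_{v,P}(w)-\mu_{v,P_0}(w)|\lesssim e_N(v)+\operatorname{osc}(v)\Delta_P(w)+\|v\|_\infty/n. \tag{9}$$
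*If $\delta\ge1/n$, then also*
$$\int\Delta_P^2\,q_P\le n^{o(1)}\{H^2(q_P,q_0)+n^{-2}\}. \tag{10}$$

## Appendix B. Proof of Theorem 1

Call a set *negligible* if its expected posterior mass is $O(n^{-2})$. When $\delta\ge1/n$, Lemmas 2(i) and 3(ii) let us apply Lemma 1 with $t=C(a_0+V)$. Lemma 3(i) and the Hellinger tests then show that
$$\{H(g_{f,P},g_0)>C\zeta\}\text{ is negligible},\qquad \zeta=\sqrt{(a_0+V)/n}. \tag{11}$$

*Case 1: $K\delta\ge\log^3n$.* Here $V\lesssim K\le a_0$, so $t\asymp a_0$ and $\zeta\asymp\xi$. By Lemma 1, $\mathcal S^c$ is negligible when $C_1$ is large. Outside these two negligible sets, Lemma 4(i) and Lemma 2(ii, iv) give
$$\|f-f_0\|_2\lesssim k_*^{-\beta}+\Gamma_{k_*}\xi\lesssim r_n.$$

*Case 2: $K\delta<\log^3n$.* By (6) and Lemma 2,
$$\xi\asymp N^{-\beta},\qquad \kappa_0^{2/3}\le N\le\kappa_0,\qquad a_0+V\le n^{o(1)}/\delta.$$

*Step 1: localizing $P$.* Fix a small $\alpha>0$ and define
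$$\mathcal G=\{P\ge U/n:\ \|\Delta_P\|_n\le n^\alpha(n\delta_*)^{-1/2}\}.$$
This set depends on the data only through $W_{1:n}$. We claim that $\{P\notin\mathcal G\}$ is negligible. For $\delta<1/n$ this is immediate from $\Delta_P\le2$.

Let $\delta\ge1/n$ and $H(q_P,q_0)\le C\zeta$. Under $g_{f,P}$, the sum $\sum_i\Delta_P^2(W_i)$ has terms in $[0,4]$, and by (10) its mean is at most $n^{o(1)}/\delta$. By Bernstein's inequality it exceeds $n^{2\alpha}/\delta$ with probability at most $\exp(-cn^{2\alpha}/\delta)\le e^{-4t}$. Lemma 1 and (11) prove the claim.

Since $1/n\le\delta_*\le K^{-1}\log^3n$, every $P\in\mathcal G$ satisfies
$$(K^{2/3}\varrho+\varrho^{\beta\wedge1}\log n)\|\Delta_P\|_n\le n^{\alpha+o(1)}\{K^{1/6}n^{-1/2}+n^{-(\beta\wedge1/2)}\}\le K^{-\beta}\le\xi. \tag{12}$$
The middle inequality holds for small $\alpha$, because $K^{-\beta}=K^{1/2}n^{-1/2}$ and $\beta/(2\beta+1)<\beta\wedge\frac12$.

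*Step 2: conditioning on the proxies.* Let $\{f_j\}$ be the net of Lemma 2(iii), and put $\nu_j=\mu_{f_j-f_0,P_0}$. These functions are bounded by $2A_0$. By a normal tail bound, Bernstein's inequality and a union bound, with probability $1-O(n^{-2})$ all $W_i$ lie in $\mathcal W$ and
$$\|\nu_j\|_{L_2(q_0)}^2\le2\|\nu_j\|_n^2+C\xi^2\quad\text{for all }j. \tag{13}$$

Fix such $W_{1:n}$. It suffices to bound the posterior conditioned on $P\in\mathcal G$, and we may assume that $\mathcal G$ has positive prior mass. This conditioned posterior arises from independent observations $Y_i\sim g_{f,P}(\cdot\mid W_i)$ and the prior $\Pi_f\otimes\Pi_{\mathcal G}$, where
$$d\Pi_{\mathcal G}(P)\propto1_{\mathcal G}(P)\prod_iq_P(W_i)\,d\Pi(P).$$
The bounds below hold for every $P\in\mathcal G$, so we need nothing further about $\Pi_{\mathcal G}$.

*Step 3: the denominator.* We have $g_{f_0,P}(y\mid w)=\phi(y)\mu_{v_y,P}(w)$, where $v_y=\exp(yf_0-f_0^2/2)$ and $\|v_y\|_{C^\beta}\lesssim e^{C|y|}$. By (9),
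$$|g_0(y\mid w)-g_{f_0,P}(y\mid w)|\lesssim\phi(y)e^{C|y|}\{\xi+\varrho^{\beta\wedge1}\Delta_P(w)\},\qquad w\in\mathcal W.$$
For $f\in A_0\mathbb B$ we have $g_{f,P}(y\mid w)\ge\phi(y)e^{-C(1+|y|)}$. Joint convexity of $\chi^2$ gives
$$\chi^2\{g_{f_0,P}(\cdot\mid w)\,\|\,g_{f,P}(\cdot\mid w)\}\le e^{\|f-f_0\|_\infty^2}-1.$$
Combining these bounds with (12), for $\|f-f_0\|_\infty\le C\xi$ and $P\in\mathcal G$ we get
$$\sum_i\chi^2\{g_0(\cdot\mid W_i)\,\|\,g_{f,P}(\cdot\mid W_i)\}\lesssim n\xi^2=a_0.$$
By Lemma 2(i), Lemma 1 applies to the conditional model with $t=Ca_0$, where $C$ does not depend on $C_1$. Choose $C_1$ so large that $\mathcal S^c$ is negligible.

*Step 4: the tests.* Lemma 4(iii) with $z=v=f_j-f_0$, Lemma 2(ii, iv) and (13) give
$$\|f_j-f_0\|_2\lesssim r_n(1+\|\nu_j\|_n/\xi).$$
Given $M'$, we can therefore choose $M$ with the following property. Whenever $f\in\mathcal S$ and $\|f-f_0\|_2>Mr_n$, the nearest net point $f_j$ has $\|\nu_j\|_n\ge M'\xi$. Let $\varphi$ reject when
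$$\langle Y-\mu_{f_0,P_0},\nu_j\rangle_n>\tfrac12\|\nu_j\|_n^2\quad\text{for some }j\text{ with }\|\nu_j\|_n\ge M'\xi.$$

By (9), Lemma 2(iv, v) and (12), $\|\mu_{f,P}-\mu_{f,P_0}\|_n\lesssim\xi$ for $f\in\mathcal S$ and $P\in\mathcal G$. Under such $(f,P)$, the conditional mean of $Y-\mu_{f_0,P_0}$ is thus within $C\xi$ of $\nu_j$ in $\|\cdot\|_n$. Under the truth it is zero.

In both cases the $Y_i$ are conditionally independent and sub-Gaussian with variance factor $1+A_0^2$. Hence both errors of $\varphi$ are at most $\exp(Ca_0-cM'^2a_0)$. Taking $M'$ large and applying Lemma 1 completes the proof. ∎

## Appendix C. Proof of Theorem 2

*The construction.* Cut $[0,1]$ into cells of length $\ell$, with $1/\ell$ an integer. Cut each cell into $2d$ slots of length $16h$, so that $h=\ell/(32d)$. Let $b(x)=c_0h^\beta\psi(x/h)$, where $\psi\ge0$ is a fixed nonzero smooth function supported in $[-1,1]$.

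In one cell, with slot centers $x_1,\dots,x_{2d}$, consider the nonempty compact set
$$\Big\{t\in[-1,1]^{2d}:\ \sum_j(x_j+2ht_j)^i=\sum_jx_j^i\ \text{ for }i=1,\dots,d\Big\}.$$
Let $t$ maximize $\sum_j(x_j+2ht_j)^{d+1}$ on this set. We claim that at least $d$ of its coordinates equal $\pm1$. Otherwise $d+1$ coordinates lie in $(-1,1)$. The map from these coordinates to the first $d+1$ power sums has a nonsingular Vandermonde Jacobian. The last sum could then be increased with the others fixed, a contradiction.

Define on the cell
$$f^{(0)}=\sum_jb(\cdot-x_j),\qquad f^{(1)}=\sum_jb(\cdot-x_j-2ht_j).$$
At least $d$ bumps have moved off their original supports, so $\int|f^{(1)}-f^{(0)}|\gtrsim\ell h^\beta$. Choosing one of the two patterns in each cell gives a hypercube of functions. All of them satisfy Assumption 1 when $c_0$ is small. By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), the minimax risk is $\gtrsim h^\beta$ provided that $n\chi^2\lesssim1$ for neighboring vertices.

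*The divergence.* Let $g^{(0)}$ and $g^{(1)}$ be the densities at two vertices that differ in one cell, with center $x_c$. Revealing $X$ can only increase the divergence, so $\chi^2\lesssim\ell h^{2\beta}$.

For a finer bound, write $g^{(1)}(y,\cdot)-g^{(0)}(y,\cdot)=\phi_\delta*\nu_y$. Here $\nu_y$ has density $\phi(y-f^{(1)})-\phi(y-f^{(0)})$ on the cell. It is the difference of two sums of translates of the single function $\phi(y-b)-\phi(y)$. The two sets of centers have the same first $d$ power sums, so $\nu_y$ annihilates polynomials of degree at most $d$, for every $y$. By Cauchy–Schwarz, $\int\|\nu_y\|^2/\phi(y)\,dy\lesssim\ell^2h^{2\beta}$.

Both patterns vanish on the outer quarters of the slots. This set has measure $\ell/2$ and is symmetric about $x_c$. With $\rho=\ell^2/(4\delta^2)$, Jensen's inequality gives
$$g^{(0)}(y,w)\wedge g^{(1)}(y,w)\ge\tfrac12\ell\,e^{-\rho/2}\phi(y)\phi_\delta(w-x_c).$$
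If $\rho\le d$, then (8) yields
$$\chi^2\lesssim\ell h^{2\beta}e^{\rho/2}(e\rho/d)^d\le\ell h^{2\beta}\{2\ell^2/(d\delta^2)\}^d. \tag{14}$$

*The choice of $\ell$ and $d$.* Put $x=\delta\sqrt L$.

- If $K\delta\le1$, take $d=1$ and $\ell\asymp1/K$. The first bound gives $n\chi^2\lesssim1$.
- If $K\delta>1$ and $x\le1$, take $\ell\in[x/2,x]$ and $d=\lceil6L\rceil$. Then (14) gives $n\chi^2\lesssim e^L\sqrt L\,3^{-6L}\lesssim1$.
- If $x>1$, then $L\ge\frac12\log n$. Take $\ell=1$ and $d=\lceil4L/\log(1+x)\rceil$. Then $d\delta^2/2\ge1+x$, and (14) gives $n\chi^2\lesssim ne^{-4L}\le1$.

In each case $h^\beta\asymp r_n$.

For the density, use $p=e^f/\int e^f$ with $f$ in the same hypercube. The normalizer is the same at every vertex. The difference of two neighboring densities annihilates polynomials of degree at most $d$ and has total variation $\lesssim\ell h^\beta$. The same two divergence bounds follow, and hence the same conclusion. ∎

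## Appendix D. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Take $\tau=n^{-1/(2b)}$ in (5), and let $c<\min\{1/(8b),1/(4\beta+2)\}$. Couple $P_0$ and $P$ optimally. By convexity, on the set in (5),
$$\mathrm{KL}(g_0,g_{f,P})\lesssim\tau/\delta^2+\tau^{\beta\wedge1}.$$
This is at most $n^{-2\alpha}$ for some $\alpha\in(0,1/4)$ that does not depend on $c$.

Let $S$ be the prior average of $\sum_i\log(g_0/g_{f,P})(Y_i,W_i)$ over that set. Then $E_0S^+\le n^{1-2\alpha}+1$. By the inequalities of Markov and Jensen, the integrated likelihood ratio is at least $\exp(-2n^{1-\alpha})$ with probability at least $1-2n^{-\alpha}$.

Lemmas 1 and 3(i) now show that the posterior concentrates on $\{H(g_{f,P},g_0)\lesssim n^{-\alpha/2}\}$. On this set, Lemma 4(ii) with $k=c'\kappa$ and (7) give
$$\|f-f_0\|_{L_2(P)}\lesssim\kappa^{-\beta}+n^{2C_2c'-\alpha/4}.$$
Here $L\asymp\log n$, so $r_n\asymp\kappa^{-\beta}\ge n^{-c\beta-o(1)}$. The first term dominates when $c$ and $c'$ are small. ∎

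*Condition (5) for the prior of Zhou et al.* For the rescaled process, the required mass bound is part of Theorem 3.1 of van der Vaart and van Zanten (2009). Conditioning on $\|f\|_\infty<A_0$ only increases the mass of small balls around $f_0$.

For the mixture, let the base measure have a positive continuous density. Approximate $P_0$ by a law on a grid of mesh $\tau$ in $[\tau,1-\tau]$. Impose the stick-breaking event described after Assumption 4, and require a bandwidth below $\tau^2$. This has probability at least $\exp(-\tau^{-3})$. On this event the mixture puts mass $1-O(\tau)$ on $[0,1]$, and its normalized restriction $P$ has $d_{\mathrm W}(P,P_0)\lesssim\tau$.

*Proof of Theorem 4.* Apply Lemma 2 to $\log p_0$ with exponent $\beta'$. On $A_0\mathbb B$, both $H^2$ and $\chi^2$ between two densities $q_p$ are at most a constant times the squared supremum distance between the corresponding $\vartheta$. By Lemma 1, Lemma 2(i, iii) and the Hellinger tests, outside a negligible set we have $\vartheta\in\mathcal S$ and $H(q_p,q_0)\lesssim\xi$.

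Use Lemma 4(iii) with $v=\log(p/p_0)$ and $z=p/p_0-1$. The function $v$ differs from $\vartheta-\log p_0$ by a bounded constant, so $e_{k_*}(v)\lesssim k_*^{-\beta'}+\xi$. The function $\mu_{z,P_0}=q_p/q_0-1$ is bounded, so its $L_2(q_0)$ norm is $\lesssim H(q_p,q_0)$. Thus $\|p-p_0\|_2\lesssim\|v\|_2\lesssim r_n(\beta',\delta)$, which proves (i).

For (ii), regard both functions as having exponent $\beta\wedge\beta'$. The same argument on $\mathcal S\times\mathcal S$ gives $H(g_{f,p},g_0)\lesssim\xi$. Parts (i) and (iii) of Lemma 4 then give the two bounds. ∎

## Appendix E. Proof of Auxiliary Results

### E.1 Proof of Lemma 1

The first claim follows from Bayes' formula and Fubini's theorem. For the second, restrict $\Pi$ to the stated set. Jensen's inequality gives $E_0(\int\mathbf g_\theta/\mathbf g_0\,d\Pi)^{-1}\le e^{2t}$, and Markov's inequality finishes the proof. ∎

### E.2 Proof of Lemma 2

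We have
$$\log\eta_s=\max\Big\{-\frac{s\log n}{2s+1},\ -\frac{s\log n}{12(2s+1)}+\frac{11s}{12}\log(\delta\wedge1)\Big\}.$$
The second branch is active only when $\delta\ge1/n$. So on $[\beta/2,\beta]$ the slope of $\log\eta_s$ lies between $-C\log n$ and $-c\log n$.

Put $s_0=\beta-C_0/\log\kappa_0$ for a large constant $C_0$, and let $a_0=n\eta_{s_0}^2$. The claims on $\xi$ follow, because $\kappa_0\to\infty$, and $\kappa_0\ge K^{1/2}$ when $\delta\le K^{-1/2}$. The bound on $\Pi_f(\mathcal S^c)$ holds because the sets $\mathcal B_a$ increase with $a$.

For $a\in[a_0,C_1a_0]$ write $s=s(a)$, $J=J_a$ and $\tau=\sqrt{a/n}$. Then
$$s_0-C/\log n\le s\le s_0,\qquad a^{-s}\le\eta_s=\tau\le n^{-c},\qquad \kappa_0^{1/4}\le J\le\kappa_0^{1/3}.$$
The last inequality is clear if $\kappa\le K$. If $\kappa>K$, then (6) gives $K\delta\lesssim\log n$, so $a\le K\log^Cn$, and it holds again.

*Part (iii).* Define
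$$\mathcal M'=\tfrac12a^{-s}\Big(\mathcal T_J+\sum_{l\ge1:\,2^l\le a}\frac{2^l}{a}\mathcal T_{2^l}\Big),\qquad \mathcal C=\mathcal M'+\tau\mathbb B.$$
Then $\mathcal M'\subset\frac12\mathcal M_a$ and $\mathcal C\subset3\tau\mathbb B$. For $t\le1$, a volume argument covers $\mathcal T_j$ by $(3/t)^{2j+1}$ translates of $t\mathcal T_j$. Applying this to each summand, we cover $\mathcal B_a$ by translates of $\mathcal C$ whose number has logarithm at most
$$(2J+1)\log(6Ja^s)+\sum_{2^l\le a}(2^{l+1}+1)\log\{6(a/2^l)^{s+1}\}\lesssim a.$$
This proves (iii). Anderson's inequality also gives
$$\gamma_a(\mathcal B_a)\le e^{Ca}\gamma_a(\mathcal C). \tag{15}$$

*Part (i).* Let $a\in[a_0,2a_0]$. Extend $f_0$ to a periodic $C^\beta$ function. By Jackson's theorem, $f_0=\sum_{l\ge0}u_l$ with $u_l\in C2^{-l\beta}\mathcal T_{2^l}$. Put $u=\sum_{2^l\le a}u_l$, so that $\|u-f_0\|_\infty\lesssim\tau$.

The terms with $2^l\le J$ sum to an element of $\frac12J\mathcal T_J$, since $J\to\infty$. For $2^l>J$,
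$$C2^{-l\beta}\le Ce^{-C_0/4}2^{-ls}\le\tfrac122^{-ls}$$
when $C_0$ is large. Hence $u\in\frac12\mathcal M_a$.

Take a smooth compactly supported $\psi$ equal to one on $[-1,2]$, and set $u'=u\cdot(\Phi_a*\psi)$. On $[0,1]$, $|\Phi_a*\psi-1|$ decays faster than any power of $a$, so $\|u'-u\|_\infty\le\tau/n$. The function $u'$ has bounded $L_2(\mathbb R)$ norm and spectrum in $[-2a,2a]$. On that interval the spectral density $(4\pi a^2)^{-1/2}e^{-\omega^2/(4a^2)}$ of $\gamma_a$ is $\gtrsim1/a$. So the squared norm of $u'$ in the reproducing kernel Hilbert space is $\lesssim a$.

The set $u'+(1-1/n)\mathcal C$ lies in $\mathcal M_a+\tau\mathbb B$ and within $C\tau$ of $f_0$. It therefore lies in $\mathcal B_a$. The Cameron–Martin inequality and the log-concavity of $\gamma_a$ give
$$\gamma_a\{u'+(1-1/n)\mathcal C\}\ge e^{-Ca}\gamma_a\{(1-1/n)\mathcal C\}\ge e^{-Ca}\gamma_a(\mathcal C)\,\gamma_a(\tau\mathbb B/2)^{2/n}.$$
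Lemma 4.6 of van der Vaart and van Zanten (2009) states that $-\log\gamma_a(t\mathbb B)\lesssim a\log^2(a/t)$ for large $a$ and small $t$. So the last factor is at least $e^{-a}$. By (15),
$$\gamma_a(\|f-f_0\|_\infty\le C\tau\mid\mathcal B_a)\ge e^{-Ca}.$$
Integrating over $a\in[a_0,2a_0]$ proves (i). The cancellation of $\gamma_a(\mathcal C)$ in this ratio is what removes the usual logarithmic factor.

*Parts (iv) and (v).* Take $a=C_1a_0$ and decompose $f$ as in (4). Let $u$ be the sum of the first block and the dyadic blocks with $2^l\le k$. Then $\|f-u\|_\infty\lesssim k^{-s}+\xi$. By Bernstein's inequality and $J\le k^{1/2}$,
$$\|u\|_{C^m}\lesssim J^{m+1}+k^{m-s}\lesssim k^{m-s}.$$
Since $k^{\beta-s}\lesssim1$ for $k\le\kappa_0$, (iv) follows.

In (v) we have $\beta-s\lesssim1/\log n$. The first block varies by at most $J^2t\le K^{2/3}t$. Each of the $O(\log n)$ dyadic blocks varies by at most $2^{-ls}\min(2,2^lt)\lesssim t^{\beta\wedge1}$. The remainder contributes $O(\xi)$.

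*Part (ii).* There are three cases.

- If $K\delta\le1$, take $k_*=K=\kappa_0$. Then $\Gamma_{k_*}\lesssim1$ and $\xi\asymp K^{-\beta}$.
- If $K^{-1}<\delta\le K^{-1/2}$, take $k_*=c\sqrt L/\delta$. Here $e^L\asymp(K\delta)^{2\beta+1}$ and $\xi\asymp\delta^\beta(K\delta)^{-\beta/12}$. For small $c$,
$$k_*^\beta\Gamma_{k_*}\xi\lesssim L^{\beta/2}(K\delta)^{C_2c^2(2\beta+1)-\beta/12}\lesssim1.$$
- If $\delta>K^{-1/2}$, then $L\asymp\log n$ and $\kappa_0=\kappa$. Take $k_*=c\kappa$. By (6) and (7), for small $c$,
$$k_*^\beta\Gamma_{k_*}\xi\le K^{-\beta/24}n^{4C_2c+o(1)}\le1.$$

In each case $k_*\in[\kappa_0^{2/3},\kappa_0]$ and $k_*^{-\beta}\asymp r_n$. ∎

### E.3 Proof of Lemma 3

We use the moment matching of Ghosal and van der Vaart (2001). Cut $[0,1]$ into $\lceil1/\delta\rceil$ equal intervals and let $d=\lceil\log n\rceil$. Consider the part of the law of $(X,f(X))$ above an interval with center $x_c$. In the coordinates $((x-x_c)/\delta,f(x))$ it is carried by $\{|z|^2\le1+A_0^2\}$.

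By Carathéodory's theorem, we can replace this part by at most $(d+1)^2$ atoms on the graph of $f$, keeping all moments of degree at most $d$. By (8) and Cauchy–Schwarz, the replacements change $g_{f,P}$ by at most $n^{-5}$ in $L_1$. There are $O(V/\log n)$ atoms in total. Rounding their positions and weights to a grid of mesh $n^{-C}$ proves (i).

For (ii), write $P_0=n^{-1}U+(1-n^{-1})F_0$, which is possible for $n>B$. Apply the replacement to $(f_0,F_0)$ to get an atomic law $F'$. By coupling,
$$\int|g_{f_0,F}-g_{f_0,F'}|\lesssim d_{\mathrm W}(F,F')/\delta+d_{\mathrm W}(F,F')^{\beta\wedge1}.$$
By Assumption 4, $\int|g_{f_0,P}-g_0|\le n^{-4}$ with prior probability at least $e^{-CV}$.

We also have $g_0\le Bn\,g_{f_0,P}$ and $g_{f_0,P}\le e^{C(1+|y|)}g_{f,P}$. For such $P$, Cauchy–Schwarz gives
$$\int\frac{(g_0-g_{f_0,P})^2}{g_{f,P}}\lesssim n\int|g_0-g_{f_0,P}|\,e^{C|y|}\lesssim n^{-1}.$$
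Finally, $\chi^2(g_{f_0,P}\|g_{f,P})\le e^{\|f-f_0\|_\infty^2}-1$ by joint convexity. ∎

### E.4 Proof of Lemma 4

If $\psi$ is a polynomial, or is square integrable with bounded spectrum, put
$$\psi^\sharp=\sum_{j\ge0}(-\delta^2/2)^j\,\psi^{(2j)}/j!.$$
Then $\phi_\delta*\psi^\sharp=\psi$, so $\psi^\sharp(W)$ is conditionally unbiased for $\psi(X)$. This is the correction of Stefanski (1989).

To each $v\in C[0,1]$ with $\|v\|_\infty\lesssim1$ we attach a function $\tilde v$ with $\|v-\tilde v\|_\infty\lesssim e_k(v)$. We claim that for $\psi=\tilde v$, or $\psi=\tilde v\tilde v_1$ with $v_1$ another such function,
$$\|\psi^\sharp\|_{L_2(q_P)}\lesssim\Gamma_k\{\|v\|_2+e_k(v)+H(q_P,q_0)\}. \tag{16}$$
The construction depends on which term attains the minimum in $\Gamma_k$.

*First term.* Extend $v$ to a compactly supported function by higher-order reflection and a cutoff. This extension is linear and bounded for the $L_2$, supremum and $C^m$ norms. Let $\tilde v$ be its convolution with $\Phi_k$. Then $\psi$ has spectrum in $[-2k,2k]$, and Bernstein's inequality gives
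$$\|\psi^\sharp\|_{L_r(\mathbb R)}\le e^{2\delta^2k^2}\|\psi\|_{L_r(\mathbb R)}\lesssim e^{2\delta^2k^2}\|v\|_r,\qquad r=2,\infty.$$
Now (16) follows from $q_0\le B$ and $\|\psi^\sharp\|_{L_2(q_P)}\le\|\psi^\sharp\|_{L_2(q_0)}+H(q_P,q_0)\sup|\psi^\sharp|$.

*Second term.* Let $\tilde v$ be the best uniform approximation to $v$ by a polynomial of degree at most $k$. Jackson's theorem bounds its error. Let $\mathrm{He}_j$ denote the Hermite polynomials. Since $\psi^\sharp(x+\delta z)=\sum_j\delta^j\psi^{(j)}(x)\mathrm{He}_j(z)/j!$,
$$E\,\psi^\sharp(x+\delta Z)^2=\sum_{j\le2k}\delta^{2j}\psi^{(j)}(x)^2/j!.$$
A Legendre expansion shows that $|\psi|\le C^k\|\psi\|_2$ on the complex disc of radius $2$ about the origin. Cauchy's estimate then gives $|\psi^{(j)}(x)|\le j!\,C^k\|\psi\|_2$ on $[0,1]$. So the sum is at most $C^k(1+2\delta^2k)^{2k}\|\psi\|_2^2$, which gives (16).

We use (16) together with the inequality
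$$\Big|\int\Psi(g-g_0)\Big|\le H(g,g_0)\{\|\Psi\|_{L_2(g)}+\|\Psi\|_{L_2(g_0)}\},$$
and the fact that the first four conditional moments of $Y$ given $W$ are bounded.

*Part (i).* Let $v=f-f_0$, $u=\tilde v$ and $b=e_k(f)+e_k(f_0)$. Take first $\Psi=yu^\sharp(w)-(u\tilde f_0)^\sharp(w)$ and then $\Psi=(u^2)^\sharp(w)$. This gives
$$\Big|\int u(f-\tilde f_0)\,dP-\int u(f_0-\tilde f_0)\,dP_0\Big|+\Big|\int u^2\,d(P-P_0)\Big|\lesssim\Gamma_kH(\|v\|_2+b+H).$$
Both $f-\tilde f_0-u$ and $f_0-\tilde f_0$ are uniformly $O(b)$. So $S^2=\int u^2\,d(P+P_0)$ satisfies
$$S^2\lesssim bS+\Gamma_kH(\|v\|_2+b+H).$$
By Assumption 2, $\|v\|_2\lesssim S+b$. Solving the two inequalities proves (i).

*Part (ii).* Take $\Psi=y^2-1-2y\tilde f_0^\sharp(w)+(\tilde f_0^2)^\sharp(w)$. Its mean under $g_{f,P}$ is $\int(f-\tilde f_0)^2dP$, and its mean under $g_0$ is $\lesssim e_k(f_0)^2$. Both of its $L_2$ norms are $\lesssim\Gamma_k$. This proves (ii).

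*Part (iii).* Write $S=\|\mu_{z,P_0}\|_{L_2(q_0)}$. By (16) with $P=P_0$,
$$\|v\|_2^2\lesssim\int(v-\tilde v)z\,dP_0+\int\tilde v^\sharp\mu_{z,P_0}\,q_0\lesssim e_k(v)\|v\|_2+\Gamma_kS\{\|v\|_2+e_k(v)\}.$$
Solving for $\|v\|_2$ proves (iii). ∎

### E.5 Proof of Lemma 5

Let $T=6\sqrt{\log n}$, and let $\pi_P^w$ be the law of $X$ given $W=w$ when $X\sim P$. For $w\in\mathcal W$ we have $q_U(w)\ge n^{-5}$, so $q_P(w)$ and $q_0(w)$ are at least $n^{-6}$. The interval $O_w=[w-\varrho,w+\varrho]\cap[0,1]$ has length at least $\varrho/2$, and
$$\pi_P^w(O_w^c)\le n^6\delta_*^{-1}\phi(T)\le n^{-11}.$$
The same holds for $P_0$. If $\delta<1/n$, this proves (9) with $\Delta_P=2$.

Now let $\delta\ge1/n$ and $d=\lceil\log^{3/4}n\rceil$. Set $\Delta_P=0$ off $\mathcal W$, and on $\mathcal W$ define
$$\Delta_P(w)=\sup\Big\{\Big|\int_{O_w}Q\,d(\pi_P^w-\pi_{P_0}^w)\Big|:\ \deg Q\le d,\ |Q|\le1\text{ on }O_w\Big\}.$$

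*Proof of (9).* Subtract from $v$ its value at a point of $O_w$. Let $Q$ be the best approximation to the result on $O_w$ by a polynomial of degree at most $d$. Then $|Q|\le2\operatorname{osc}(v)$ on $O_w$. The condition $K\delta<\log^3n$ gives $N\delta\le\log^{1/4}n$, so $\varrho/d\lesssim1/N$. By Jackson's theorem the approximation error is $\lesssim e_N(v)$, which proves (9).

*Reduction of (10) to derivatives.* A polynomial in the definition of $\Delta_P$ is bounded by $C^d$ on the complex disc of radius $\varrho$ about $w$. Since $d\log d=o(\log n)$, the coefficients of $z\mapsto Q(w+\delta z)$ are at most $n^{o(1)}$, in both the monomial and the Hermite basis. Since $|z|^d\phi(z)$ decreases for $|z|>T$, the integral of $|Q|$ over $O_w^c$ is at most $n^{-10}$ under either conditional law.

For $j\le d$ put
$$\lambda_{j,P}(w)=\int\mathrm{He}_j\Big(\frac{x-w}{\delta}\Big)\,d\pi_P^w(x)=\frac{\delta^jq_P^{(j)}(w)}{q_P(w)}.$$
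The same bounds show that, on $\mathcal W$,
$$|\lambda_{j,P}|\le n^{o(1)},\qquad \Delta_P\le n^{o(1)}\max_{j\le d}|\lambda_{j,P}-\lambda_{j,P_0}|+n^{-1}.$$
With $u=q_P-q_0$ we have the identity
$$(q_P+q_0)(\lambda_{j,P}-\lambda_{j,P_0})=2\delta^ju^{(j)}-(\lambda_{j,P}+\lambda_{j,P_0})u.$$
Let $\omega=(q_P+q_0+n^{-6})^{-1}$ and $b_j^2=\int(\delta^ju^{(j)})^2\omega$. On $\mathcal W$ we have $\omega\asymp(q_P+q_0)^{-1}$, so
$$\int\Delta_P^2\,q_P\le n^{o(1)}\Big(\max_{j\le d}b_j^2+n^{-2}\Big). \tag{17}$$

*Bounding the derivatives.* We use the recursion of Jiang and Zhang (2009). Chen (2022) extended their argument to posterior moments of fixed order; here the order grows with $n$.

First, $b_0\le\sqrt2H(q_P,q_0)$. Jensen's inequality gives $\int\lambda_{j,P}^2q_P\le j!$, so $b_j\le2\sqrt{j!}$ for all $j$. Splitting the integral for $q_P'$ at $|x-w|=T\delta$ gives $\delta|q_P'|\le T(q_P+n^{-17})$, and hence $\delta|\omega'|\le T\omega$. Integration by parts now yields
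$$b_j^2\le b_{j-1}(b_{j+1}+Tb_j). \tag{18}$$

Let $\Lambda=\log^2n$. We claim that $b_j\le\max(\Lambda b_{j-1},1/n)$ for $1\le j\le d$. Suppose this fails at $j$. By (18), each successive ratio $b_{i+1}/b_i$ is at least the previous one minus $T$. These ratios therefore stay above $\Lambda/2$ for $i_0=\lceil\log n\rceil$ further steps. Thus
$$n^{-1}(\Lambda/2)^{i_0}\le b_{j+i_0}\le2(2i_0)^{i_0},$$
which is false for large $n$.

The claim gives $b_j\le\Lambda^d(b_0+1/n)$ for $j\le d$. Since $\Lambda^d=n^{o(1)}$, (17) proves (10). ∎

## References

Abraham, K. and Deo, N. (2023). Deep Gaussian process priors for Bayesian inference in nonlinear inverse problems. arXiv:2312.14294.

Chen, J. (2022). Empirical Bayes when estimation precision predicts parameters. arXiv:2212.14444.

Delaigle, A. (2008). An alternative view of the deconvolution problem. *Statistica Sinica* 18.

Delaigle, A., Fan, J. and Carroll, R. J. (2009). A design-adaptive local polynomial estimator for the errors-in-variables problem. *J. Amer. Statist. Assoc.* 104.

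Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2018). Posterior concentration rates for empirical Bayes procedures with applications to Dirichlet process mixtures. *Bernoulli* 24.

Durot, C. and Mukherjee, D. (2024). Minimax optimal rates of convergence in the shuffled regression, unlinked regression, and deconvolution under vanishing noise. arXiv:2404.09306.

Fan, J. (1992). Deconvolution with supersmooth distributions. *Canad. J. Statist.* 20.

Fan, J. and Truong, Y. K. (1993). Nonparametric regression with errors in variables. *Ann. Statist.* 21.

Finocchio, G. and Schmidt-Hieber, J. (2023). Posterior contraction for deep Gaussian process priors. *J. Mach. Learn. Res.* 24.

Gao, F. and van der Vaart, A. W. (2016). Posterior contraction rates for deconvolution of Dirichlet–Laplace mixtures. *Electron. J. Statist.* 10.

Gassiat, É., Le Corff, S. and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* 50.

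Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28.

Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29.

Giordano, M. and Nickl, R. (2020). Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. *Inverse Problems* 36.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* 37.

Meister, A. (2007). Deconvolving compactly supported densities. *Math. Methods Statist.* 16.

Rousseau, J. and Scricciolo, C. (2024). Wasserstein convergence in Bayesian and frequentist deconvolution models. *Ann. Statist.* 52.

Sarkar, A., Pati, D., Mallick, B. K. and Carroll, R. J. (2013). Adaptive posterior convergence rates in Bayesian density deconvolution with supersmooth errors. arXiv:1308.5427.

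Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* 18.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

van der Vaart, A. W. and van Zanten, J. H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse gamma bandwidth. *Ann. Statist.* 37.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48.

Zhou, S., Pati, D., Wang, T., Yang, Y. and Carroll, R. J. (2023). Gaussian processes with errors in variables: theory and computation. *J. Mach. Learn. Res.* 24; arXiv:1910.06235.
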